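\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\wi}{wi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sodd}{s_{\mathrm{odd}}}
\newcommand{\qf}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hermitian Levels of Division Algebras]
{Hermitian Levels of Division Algebras of Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each type of involution and each degree which is a power of $2$, we determine the integers which occur as hermitian levels of division algebras, up to extensions of odd degree of the base field. The answer is a condition on binary digits. The same condition characterizes, over arbitrary fields of characteristic not $2$, the weak isotropy indices of quadratic forms of dimension $2^k$.
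\end{abstract}

\maketitle

\parskip=8pt plus 2pt minus 2pt

The level of a field, the least number of squares with sum $-1$, is a power of $2$ whenever it is finite, and every power of $2$ occurs. This theorem of Pfister (see \cite[Chapter XI]{lam}) raises the problem of finding the values of the level in other classes of rings. For commutative rings Dai, Lam and Peng showed that there is no restriction \cite{dlp}. For a division algebra $D$ with an involution $\sigma$, the natural counterpart of a square is a hermitian square $\sigma(x)x$. The resulting hermitian level was studied by Lewis \cite{le}.

For a quadratic extension or a quaternion algebra with its canonical involution, hermitian squares are the values of a Pfister form, and only powers of $2$ occur. In higher degree this argument is lost. The signature of an involution \cite{lt} gives lower bounds for the hermitian level, but the finite bounds obtained in this way are smaller than the degree. Hence the problem remains of deciding which integers, and especially which large integers, are hermitian levels of algebras of a given degree. We know of no earlier answer for orthogonal or unitary involutions of degree at least $4$, or for symplectic involutions of degree at least $8$.

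We solve this problem up to extensions of odd degree. For orthogonal involutions of degree $2^k$, for example, the values are exactly the positive integers in whose binary expansion every string of $k$ consecutive ones is followed only by zeros. When $k=1$ this is Pfister's condition. Each of these integers is an actual hermitian level. Our proof that the other integers are excluded, however, allows an extension of odd degree, and we do not know whether this can be avoided.

The closest earlier work concerns sums of ordinary squares and multiples of quadratic forms. Hoffmann \cite{ho} used the theorem of Karpenko and Merkurjev \cite{km} to construct quaternion algebras of new levels, and O'Shea \cite{os} studied by related methods the weak isotropy index of Becher \cite{be}. We take from them the idea of applying that theorem to function fields of multiples of a generic form. To obtain exact values we use in addition Karpenko's theorem on the first Witt index \cite{ka} and Vishik's theorem on excellent connections \cite{vi2}. The use of the latter to exclude intervals of Witt indices follows Vishik and Scully \cite{sc}. The necessity of our condition rests on the isotropy theorems of Karpenko, Tignol and Zhykhovich \cite{ka2,kz}.

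\section{Main Theorems}

All fields have characteristic not $2$, and all forms are nondegenerate. We write $n\times q$ for the orthogonal sum of $n$ copies of a form $q$, and $i(q)$ for its Witt index. Our references for forms and involutions are \cite{lam} and \cite{kmrt}.

Let $D$ be a division algebra whose degree over its center is a power of $2$. Let $\sigma$ be an involution of $D$, and let $F$ be the field of central elements fixed by $\sigma$. (The condition on the degree is automatic for a finite-dimensional division algebra with an involution of the first kind.) The \emph{capacity} of $(D,\sigma)$ is $\deg D$ if $\sigma$ is orthogonal or unitary, and $\frac12\deg D$ if $\sigma$ is symplectic.

The \emph{hermitian level} $s(D,\sigma)$ is the least $s$ for which
\[
-1=\sigma(x_1)x_1+\dots+\sigma(x_s)x_s
\]
has a solution in $D$, or $\infty$ if there is no such $s$. Thus the hermitian form $n\times\qf{1}$ over $(D,\sigma)$ is isotropic precisely when $n>s(D,\sigma)$. If $F'/F$ is a finite extension of odd degree, then $D_{F'}=D\otimes_FF'$ is again a division algebra. We set
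\[
\sodd(D,\sigma)=\min\{s(D_{F'},\sigma):[F':F]\text{ is odd}\}.
\]

For $d=2^k$ with $k\geq1$, let
\[
\Sigma_d=\Bigl\{w\in\Z,\ w\geq 1:\ (w\bmod 2^j)\leq 2^j\Bigl(1-\frac1d\Bigr)\text{ for all }j\geq0\Bigr\},
\]
where $(w\bmod 2^j)$ is the least nonnegative residue. Equivalently, $w\in\Sigma_d$ when every string of $k$ consecutive ones in the binary expansion of $w$ is followed only by zeros. Hence $\Sigma_2$ is the set of powers of $2$, and
\[
\Sigma_4=\{1,2,3,4,5,6,8,9,10,11,12,16,17,18,19,20,21,22,24,32,\dots\}.
\]

The following two theorems classify the values of $\sodd$.

\begin{theorem}\label{th:exist}
Let $d=2^k\geq2$ and $w\in\Sigma_d$. For each of the three types of involution there is a division algebra with involution $(D,\sigma)$ of that type, of capacity $d$ and characteristic $0$, such that
\[
s(D,\sigma)=\sodd(D,\sigma)=w.
\]
\end{theorem}

\begin{theorem}\label{th:nec}
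Suppose that $(D,\sigma)$ has capacity $d=2^k\geq2$. If $\sodd(D,\sigma)$ is finite, then it belongs to $\Sigma_d$.
\end{theorem}

Behind these results lies a theorem on quadratic forms in which extensions of odd degree play no role. The \emph{weak isotropy index} $\wi(q)$ is the supremum of the integers $n$ for which $n\times q$ is anisotropic.

\begin{theorem}\label{th:forms}
Let $d=2^k\geq2$ and $w\geq1$. The following are equivalent:
\begin{enumerate}
\item $w\in\Sigma_d$;
\item $\wi(q)=w$ for some form $q$ of dimension $d$ over some field;
\item $i((w+1)\times q)=d$ for some form $q$ of dimension $d$ over some field.
\end{enumerate}
Moreover, if these conditions hold, then there is a form $q$ of dimension $d$ over a field of characteristic $0$ with
\begin{equation}\label{eq:jump}
i(w\times q)<d=i((w+1)\times q).
\end{equation}
\end{theorem}

We record three consequences. All proofs are given in Section~3.

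\begin{corollary}\label{co:special}
Fix a type of involution and a capacity $d=2^k\geq2$. As $F$ ranges over the fields with no proper extension of odd degree, the set of finite hermitian levels is exactly $\Sigma_d$.
\end{corollary}

\begin{corollary}\label{co:small}
For each type, all of $1,2,\dots,2d-2$ are hermitian levels in capacity $d=2^k\geq 2$, while $2d-1$ is not a value of $\sodd$. In particular, every positive integer is the hermitian level of a finite-dimensional division algebra with an involution of any prescribed type.
\end{corollary}

\begin{corollary}\label{co:count}
Let $k\geq2$, and let $\beta\in(1,2)$ be the positive root of $\beta^k=\beta^{k-1}+\dots+\beta+1$. For each type, the number of values of $\sodd$ up to $x$ in capacity $2^k$ lies between two positive constant multiples of $x^{\log_2\beta}$, for $x\geq1$. In particular these values have density zero.
\end{corollary}

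\begin{remark}
We do not prove Theorem~\ref{th:nec} with $s$ in place of $\sodd$. That statement would follow from the analogue, for the hermitian forms $n\times\qf{1}$ over $(D,\sigma)$, of Springer's theorem on extensions of odd degree.
\end{remark}

\section{Witt Indices of Multiples of a Form}

We write $\an(\varphi)=\dim\varphi-2i(\varphi)$ for the dimension of the anisotropic part of a quadratic form $\varphi$. A subform of codimension $c$ has Witt index at least $i(\varphi)-c$. Witt indices do not change under purely transcendental extensions, Laurent series extensions, or extensions of odd degree. Also, if $\varphi_1,\dots,\varphi_m$ are forms over $K$ and $y_1,\dots,y_m$ are independent variables, then Springer's theorem on valued fields gives
\begin{equation}\label{eq:springer}
\an(y_1\varphi_1\perp\dots\perp y_m\varphi_m)=\an(\varphi_1)+\dots+\an(\varphi_m)
\end{equation}
over $K(y_1,\dots,y_m)$.

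Let $\psi$ be an anisotropic form of dimension at least $2$ over $K$, and let $K(\psi)$ be the function field of its quadric. Set
\[
i_1(\psi)=i(\psi_{K(\psi)}),\qquad e(\psi)=\dim\psi-i_1(\psi).
\]
Thus $\dim\psi=e(\psi)+i_1(\psi)$ and $\an(\psi_{K(\psi)})=e(\psi)-i_1(\psi)$. We use the following published results.

\begin{enumerate}
\item[(A)] (Knebusch \cite{kn}.) Put $K_0=K$ and $\psi_0=\psi$. As long as $\dim\psi_t\geq2$, put $K_{t+1}=K_t(\psi_t)$ and let $\psi_{t+1}$ be the anisotropic part of $\psi_t$ over $K_{t+1}$. Then for every extension $L/K$ the number $\an(\psi_L)$ is one of the numbers $\dim\psi_t$. In particular $i_1(\psi)$ is the least positive Witt index of $\psi$ over an extension of $K$.

\item[(B)] (Karpenko \cite{ka}.) The index $i_1(\psi)$ is at most the largest power of $2$ dividing $e(\psi)$.

\item[(C)] (Karpenko and Merkurjev \cite[Theorem 4.1]{km}.) An anisotropic form over $K$ of dimension at most $e(\psi)$ remains anisotropic over $K(\psi)$. By passing to a subform, it follows that every anisotropic form $\psi'$ over $K$ satisfies
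\[
i(\psi'_{K(\psi)})\leq\max\{0,\ \dim\psi'-e(\psi)\}.
\]

\item[(D)] (Vishik \cite{vi1}, \cite[Theorem 2.1]{vi2}.) Let $M$ be the Chow motive of the quadric of $\psi$ with coefficients in $\Z/2$, and denote the Tate motives by $T(m)$. Let $U$ be the indecomposable summand of $M$ which contains $T(0)$ over an algebraic closure. Then $U(l)$ is a summand of $M$ for $0\leq l<i_1(\psi)$. Furthermore, write
\[
e(\psi)=2^{r_1}-2^{r_2}+\dots+(-1)^{h-1}2^{r_h},\qquad r_1>\dots>r_{h-1}>r_h+1\geq1.
\]
For every odd $c\leq h$, the motive $U$ contains $T\bigl(\sum_{l<c}(-1)^{l-1}2^{r_l-1}\bigr)$ over an algebraic closure.
\end{enumerate}

Our first lemma accounts for the definition of $\Sigma_d$. The fact on multiples of Pfister forms with which its proof begins is classical; see \cite{ws}.

\begin{lemma}\label{le:gap}
Let $\rho$ be a Pfister form of dimension $r\geq1$, let $q$ be a form of dimension $d=2^k\geq2$, and let $w$ be a positive integer not in $\Sigma_d$. If $(w+1)\times\rho\otimes q$ is isotropic, then its Witt index exceeds $rd$, and $w\times\rho\otimes q$ is isotropic.
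\end{lemma}

\begin{proof}
Suppose that $\pi$ is a Pfister form, that $\chi=\qf{c_1,\dots,c_m}$ with $m\geq2$, and that $\pi\otimes\chi$ is isotropic. We claim that $i(\pi\otimes\chi)\geq\dim\pi$. This is clear if $\pi$ is isotropic, since $\pi$ is then hyperbolic. Otherwise write $\sum c_l\pi(v_l)=0$ with the $v_l$ not all zero. Nonzero values of $\pi$ are similarity factors of $\pi$, so we may replace $c_l$ by $c_l\pi(v_l)$ whenever $v_l\neq0$ without changing $\pi\otimes\chi$. The new form $\chi$ is isotropic, and the claim follows.

Now choose $j$ with $(w\bmod2^j)>2^j(1-1/d)$, and let $N$ be the least multiple of $2^j$ greater than $w$. Then $(N-w)d<2^j$. The claim, applied to $\pi=2^j\times\rho$, gives $i(N\times\rho\otimes q)\geq2^jr$. Hence
\[
i((w+1)\times\rho\otimes q)\geq2^jr-(N-w-1)rd>rd.
\]
The subform $w\times\rho\otimes q$ has codimension $rd$ and is therefore isotropic.
\end{proof}

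For a positive integer $e$ there are unique integers $u>v\geq0$ with
\[
e\equiv2^u-2^v\pmod{2^{u+1}}.
\]
We set $e^*=2^u-2^v$. This is the last block of consecutive ones in the binary expansion of $e$, and $2^v$ is the largest power of $2$ dividing $e$.

\begin{lemma}\label{le:interval}
Let $\psi$ be an anisotropic form of dimension at least $2$ over $K$, and let $e=e(\psi)$. For every extension $L/K$,
\[
|\an(\psi_L)-e^*|\geq i_1(\psi).
\]
\end{lemma}

\begin{proof}
Put $i_1=i_1(\psi)$, $j=i(\psi_L)$ and $m=(e-e^*)/2$. Since $\an(\psi_L)=e+i_1-2j$, we must show that $j>m$ implies $j\geq m+i_1$. We may assume that $i_1\geq2$.

The quadric of $\psi$ has dimension $n=e+i_1-2$. By (B) we have $i_1\leq e^*$, so that
\[
m<m+i_1-1\leq n/2.
\]
Taking the largest odd $c$ in (D), we find that $U$ contains $T(m)$ over an algebraic closure.

We use the standard facts that the Krull--Schmidt theorem holds for motives of quadrics, and that the Tate summands of $M_L$ are exactly the $T(l)$ and $T(n-l)$ with $0\leq l<j$ (see \cite{vi1} or \cite{ekm}). Suppose that $j>m$. Then $T(m)$ is a summand of $M_L$. Because $m<n/2$, it occurs only once in $M$ over an algebraic closure, and so it is a summand of $U_L$. Since $U(i_1-1)$ is a summand of $M$, the motive $T(m+i_1-1)$ is a summand of $M_L$. As $m+i_1-1\leq n/2$, we conclude that $j>m+i_1-1$.
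\end{proof}

Let $\mathcal{A}(n,d)$ be the set of all numbers $\an(n\times q)$, where $q$ ranges over the forms of dimension $d$ over fields of characteristic $0$. In the proof of Theorem~\ref{th:forms} we shall contradict Lemma~\ref{le:interval} by exhibiting an element of this set close to $e^*$. The next lemma supplies these elements.

\begin{lemma}\label{le:values}
Let $d=2^k\geq2$ and $u>v\geq0$.
\begin{enumerate}
\item[a)] If $n\equiv2^u+1\pmod{2^{u+1}}$, then $d(2^u-1)\in\mathcal{A}(n,d)$.
\item[b)] If $2^{u-v}<d$ and $n\equiv2^u-2^v+l\pmod{2^{u+1}}$ with $1\leq l\leq2^v$, then $d(2^u-2^v)\in\mathcal{A}(n,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a field of characteristic $0$ and level $2^u$. Then $2^u\times\qf{1}$ is anisotropic over $P$, and $2^{u+1}$ annihilates the Witt ring of every extension of $P$.

For a), take $q=\qf{t_1,\dots,t_d}$ over $P(t_1,\dots,t_d)$. The form $n\times q$ is Witt equivalent to $(2^u-1)\times(-q)$, which is anisotropic by \eqref{eq:springer}.

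For b), put $b=2^u-2^v$, $m=b+l\leq2^u$ and $c=2^{u-v}$. Let $q_0=\qf{t_1,\dots,t_c}$ over $P_1=P(t_1,\dots,t_c)$. The form $\chi=2^u\times q_0$ is anisotropic. The claim in the proof of Lemma~\ref{le:gap} gives $i_1(\chi)\geq2^u$. On the other hand, $\chi$ has Witt index exactly $2^u$ over $P_1(\sqrt{-t_1t_2})$, since $2^u\times\qf{t_3,\dots,t_c}$ is anisotropic there. Hence
\[
i_1(\chi)=2^u,\qquad e(\chi)=2^u(c-1)=cb.
\]

Let $P_2=P_1(\chi)$. Over $P_2$ the subform $m\times q_0$ of $\chi$ has Witt index at least $2^u-(2^u-m)c=lc$. By (C) its Witt index is at most $mc-cb=lc$. Therefore
\[
\an\bigl((m\times q_0)_{P_2}\bigr)=c(b-l).
\]
Since $m\leq2^u\leq e(\chi)$, the form $m\times\qf{1}$ is anisotropic over $P_2$, again by (C).

As $c<d$ and both are powers of $2$, the number $g=d/(2c)$ is an integer. Adjoin independent variables to $P_2$ and set
\[
q=y_1q_0\perp\dots\perp y_gq_0\perp\qf{z_1,\dots,z_{d/2}}.
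\]
This form has dimension $d$, and $n\times q$ is Witt equivalent to $m\times q$. By \eqref{eq:springer},
\[
\an(n\times q)=\frac d2(b-l)+\frac d2(b+l)=db.\qedhere
\]
\end{proof}

Our last lemma distinguishes a form from its subforms at a higher stage of the tower in (A).

\begin{lemma}\label{le:subform}
Let $\varphi$ be an anisotropic form over $K$, with fields $K_t$ and forms $\psi_t$ attached to it as in {\rm(A)}. Let $\varphi'$ be a subform of codimension $d\geq1$. If $i(\varphi_{K_{t+1}})=d$, then $i(\varphi'_{K_{t+1}})<d$.
\end{lemma}

\begin{proof}
Put $j=i(\varphi_{K_t})$ and $j'=i(\varphi'_{K_t})$, so that $j'\leq j<d$. We have $i_1(\psi_t)=d-j$, whence
\[
e(\psi_t)=\dim\varphi-2j-(d-j)=\dim\varphi'-j.
\]
The anisotropic part of $\varphi'_{K_t}$ has dimension $\dim\varphi'-2j'$. By (C), its Witt index over $K_{t+1}$ is at most $\max\{0,j-2j'\}$. Hence
\[
i(\varphi'_{K_{t+1}})\leq\max\{j',j-j'\}\leq j<d.\qedhere
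\]
\end{proof}

\section{Proofs}

We prove Theorem~\ref{th:forms} first, since Theorem~\ref{th:exist} depends upon it.

\begin{proof}[Proof of Theorem~\ref{th:forms}]
Each of (2) and (3) implies (1), by Lemma~\ref{le:gap} with $\rho=\qf{1}$.

Assume that $w\in\Sigma_d$. Let $K=\Q(t_1,\dots,t_d)$, let $q=\qf{t_1,\dots,t_d}$, and let $\varphi=(w+1)\times q$. This form is anisotropic. Attach to it the fields $K_t$ and the forms $\psi_t$ of (A).

Every element of $\mathcal{A}(w+1,d)$ is one of the numbers $\dim\psi_t$. Indeed, given a form $\qf{c_1,\dots,c_d}$ over a field $L$ of characteristic $0$, we may embed $K$ in $L(y_1,\dots,y_d)$ by $t_l\mapsto c_ly_l^2$ and apply (A).

We claim that $(w-1)d$ is one of the numbers $\dim\psi_t$. Suppose not. These numbers decrease from $(w+1)d$ to $0$. Hence there is a form $\psi=\psi_t$ for which $e=e(\psi)$ and $i_1=i_1(\psi)$ satisfy
\begin{equation}\label{eq:straddle}
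e-i_1<(w-1)d<e+i_1\leq(w+1)d.
\end{equation}
By \eqref{eq:straddle} and (B), the number $|e-(w-1)d|$ is smaller than the largest power of $2$ dividing $e$. If $d$ did not divide $e$, then $e-(w-1)d$ would be an odd multiple of that power. Therefore $e=dw_0$ for a positive integer $w_0$. Adding the outer inequalities in \eqref{eq:straddle}, we obtain $w_0<w$.

Write $w_0^*=2^u-2^v$, so that $e^*=d(2^u-2^v)$. By \eqref{eq:straddle} and (B),
\begin{equation}\label{eq:size}
d(w-1-w_0)<i_1\leq d2^v,
\end{equation}
and so $1\leq w-w_0\leq2^v$.

If $\alpha\in\mathcal{A}(w+1,d)$ and $\alpha\leq\dim\psi$, then $\alpha=\dim\psi_{t'}=\an(\psi_{K_{t'}})$ for some $t'\geq t$. For every such $\alpha$, Lemma~\ref{le:interval} gives
\begin{equation}\label{eq:far}
|\alpha-d(2^u-2^v)|\geq i_1.
\end{equation}

Suppose first that $w-w_0=2^v$. Then $w\equiv2^u\pmod{2^{u+1}}$. By Lemma~\ref{le:values}a), the number $\alpha=d(2^u-1)$ lies in $\mathcal{A}(w+1,d)$, and $\alpha\leq d(w-1)<\dim\psi$. But
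\[
|\alpha-d(2^u-2^v)|=d(2^v-1)=d(w-1-w_0)<i_1
\]
by \eqref{eq:size}, contrary to \eqref{eq:far}.

Suppose next that $w-w_0<2^v$. Then
\[
(w\bmod2^u)=2^u-2^v+(w-w_0)>2^u(1-2^{v-u}).
\]
Since $w\in\Sigma_d$, this forces $2^{u-v}<d$. Lemma~\ref{le:values}b), with $l=w+1-w_0$, shows that $\alpha=d(2^u-2^v)$ lies in $\mathcal{A}(w+1,d)$. As $\alpha\leq e<\dim\psi$, this again contradicts \eqref{eq:far}. The claim is proved.

By the claim, $i(\varphi_{K_{t+1}})=d$ for some $t$. This gives (3), and Lemma~\ref{le:subform} with $\varphi'=w\times q$ gives \eqref{eq:jump}. It also shows that $i_1(\varphi)\leq d$, so that $e(\varphi)\geq wd$. By (C), the form $w\times q$ remains anisotropic over $K(\varphi)$. Hence $q$ has weak isotropy index $w$ over this field, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
We first construct a division algebra carrying a generic solution of length $w$. We then use \eqref{eq:jump} to show that no shorter solution exists.

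Choose a field $L$ of characteristic $0$ and a form $q$ of dimension $d$ over $L$ satisfying \eqref{eq:jump}. Then $(w+1)\times q$ contains $q\perp-q$, so by Witt cancellation $-q$ is a subform of $w\times q$. In terms of a Gram matrix $H_0$ of $q$, there are $m_1,\dots,m_w\in M_d(L)$ with
\begin{equation}\label{eq:point}
H_0+\sum_{l=1}^wm_l^{\,t}H_0m_l=0.
\end{equation}

Let $L_0=L(a,b,a_1,b_1,\dots,a_k,b_k)$ be a rational function field. According as the prescribed type is orthogonal, unitary or symplectic, let $C$ be $L_0$, $L_0(\sqrt a)$ or the quaternion algebra $(a,b)$. Let $x\mapsto\bar x$ be its canonical involution, let $\rho$ be its norm form, and let $r=\dim\rho$. Set
\[
A=(a_1,b_1)\otimes\dots\otimes(a_k,b_k)\otimes C.
\]
Let $\tau$ be the tensor product of orthogonal involutions on the first $k$ factors with the canonical involution of $C$. Then $(A,\tau)$ has the prescribed type and capacity $d$. Since the variables are independent, $A$ is a division algebra, and it remains one over $L_0'=L_0(\sqrt{-1})$. If $w=1$, then $(A_{L_0'},\tau)$ is the required example. We therefore assume that $w\geq2$.

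Let $S$ be the $L_0$-variety of invertible $\tau$-symmetric elements of $A$. Let $Y\subset S\times A^w$ be defined by
\begin{equation}\label{eq:Y}
z+\sum_{l=1}^w\tau(x_l)\,z\,x_l=0.
\end{equation}
At a point of $Y$, the derivative of the left side in the direction $(0,x_1y,\dots,x_wy)$ is $-\tau(y)z-zy$. As $y$ varies this takes every symmetric value, so $Y\to S$ is smooth. Over an algebraically closed field, each fiber is nonempty and is a homogeneous space under $SO_{wd}$, $GL_{wd}$ or $Sp_{2wd}$, respectively, by Witt's extension theorem. (In the orthogonal case we use $w\geq2$.) The fibers are thus connected, and $Y$ is smooth and geometrically irreducible.

Let $F=L_0(Y)$, with generic point $(z,x_1,\dots,x_w)$, and set
\[
D=A_F,\qquad\sigma(x)=z^{-1}\tau(x)z.
\]
The involution $\sigma$ has the same type as $\tau$, and \eqref{eq:Y} reads $\sum\sigma(x_l)x_l=-1$.

The variety $Y$ has the $L_0'$-point $(1,\sqrt{-1},0,\dots,0)$. Completing its local ring there, we embed $F$ in an iterated Laurent series field over $L_0'$. Over this field $A$ is still a division algebra. Hence $D$ is a division algebra, and $s(D,\sigma)\leq w$.

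It remains to show that $\sodd(D,\sigma)\geq w$. Let $L_1=L_0(\sqrt{a_1},\dots,\sqrt{a_k})$. We may identify $A_{L_1}$ with $M_d(C_{L_1})$ in such a way that $\tau(x)=G^{-1}\bar x^tG$ for an invertible hermitian matrix $G$. With $H=Gz$, the variety $Y_{L_1}$ becomes the variety of tuples $(H,x_1,\dots,x_w)$ with $H$ invertible and hermitian and
\[
H+\sum_{l=1}^w\bar x_l^{\,t}Hx_l=0.
\]
Thus \eqref{eq:point} is an $L_1$-point of $Y$. The completed local ring at this point is a power series ring $L_1[[\xi_1,\dots,\xi_m]]$, and we obtain an embedding of $F$ in $E=L_1((\xi_1))\cdots((\xi_m))$. The generic matrix $H$ has entries in $C\otimes_{L_0} L_1[[\xi_1,\dots,\xi_m]]$ and has constant term $H_0$. By Hensel's lemma, the quadratic form $y\mapsto\bar y^tHy$ on $C_E^d$ is isometric to $(\rho\otimes q)_E$.

Suppose that $-1=\sum_{l=1}^{w-1}\sigma(y_l)y_l$ in $D_{F'}$ for some extension $F'/F$ of odd degree. The algebra $F'\otimes_FE$ has a residue field $E'$ of odd degree over $E$. Over $E'$ we obtain
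\[
H+\sum_{l=1}^{w-1}\bar y_l^{\,t}Hy_l=0.
\]
The vectors $(y,y_1y,\dots,y_{w-1}y)$, with $y\in C_{E'}^d$, therefore form a totally isotropic subspace of dimension $rd$ for $w\times\rho\otimes q$ over $E'$.

On the other hand, this form has the same Witt index over $E'$ as over $L_1$. The field $L_1$ is purely transcendental over $L(a,b)$. By Springer's theorem for the valuations given by $a$ and $b$, that Witt index equals $r\cdot i(w\times q)$, which is less than $rd$ by \eqref{eq:jump}. This contradiction completes the proof.
\end{proof}

For Theorem~\ref{th:nec} we need the following isotropy theorem. Let $B$ be a central simple algebra with an involution $\theta$, and let $F$ be the fixed field of $\theta$ in the center. Call an extension $E/F$ \emph{reducing} if $B_E$ is split, in the orthogonal case; if the center of $B_E$ is a field over which $B_E$ is split, in the unitary case; and if $B_E$ has index at most $2$, in the symplectic case. \emph{If $\theta$ is isotropic over every reducing extension, then it is isotropic over some finite extension of $F$ of odd degree.} This is due to Karpenko in the orthogonal case \cite{ka2}, to Tignol in the symplectic case \cite[Appendix]{ka2}, and to Karpenko and Zhykhovich in the unitary case \cite{kz}.

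\begin{proof}[Proof of Theorem~\ref{th:nec}]
After an extension of odd degree we may assume that $s(D,\sigma)=\sodd(D,\sigma)=w$. Suppose that $w\notin\Sigma_d$. Let $\theta$ be the involution of $M_w(D)$ adjoint to $w\times\qf{1}$, and let $E/F$ be a reducing extension. We show that $\theta_E$ is isotropic.

If $\sigma$ is symplectic and $D_E$ is split, then $\theta_E$ is hyperbolic. In all other cases $\sigma_E$ is adjoint to a hermitian form $h$ of rank $d$ over $C$, where $C$ is $E$, a quadratic field extension of $E$, or a quaternion division algebra over $E$, with its canonical involution. Diagonalizing $h$, we see that the quadratic form $y\mapsto h(y,y)$ is $\rho\otimes q$, where $\rho$ is the norm form of $C$ and $\dim q=d$. Since $s(D,\sigma)=w$, the form $(w+1)\times\rho\otimes q$ is isotropic. By Lemma~\ref{le:gap}, so is $w\times\rho\otimes q$. Hence $w\times h$ and $\theta_E$ are isotropic.

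By the isotropy theorem, $w\times\qf{1}$ is isotropic over $D_{F'}$ for some $F'/F$ of odd degree. Since $D_{F'}$ is a division algebra, $s(D_{F'},\sigma)<w$, contrary to the choice of $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:special}]
Over such fields $s=\sodd$, so one inclusion is Theorem~\ref{th:nec}. For the other, extend the scalars of the algebra in Theorem~\ref{th:exist} to the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $F$. This field has no proper extension of odd degree and is a directed union of extensions of odd degree of $F$. Hence the algebra remains a division algebra of hermitian level $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:small}]
A positive integer outside $\Sigma_d$ has at least $k+1$ binary digits equal to $1$, so it is at least $2^{k+1}-1=2d-1$. This last integer does lie outside $\Sigma_d$. Now apply Theorems~\ref{th:exist} and~\ref{th:nec}.
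\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:count}]
Let $f_m$ be the number of binary words of length $m$ with no $k$ consecutive ones. Then $f_m=f_{m-1}+\dots+f_{m-k}$ for $m\geq k$. By induction, $f_m$ lies between two positive constant multiples of $\beta^m$. Written with $m$ digits, an element of $\Sigma_{2^k}$ below $2^m$ is either such a word, or a shorter such word followed by $k$ ones and then by zeros. Hence the number of these elements lies between $f_m-1$ and $f_0+f_1+\dots+f_m$. The assertion follows from Theorems~\ref{th:exist} and~\ref{th:nec}.
\end{proof}

\end{document}
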